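\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calF}{{\cal F}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Rcr}{R_{\rm cr}}
\newcommand{\rad}{\operatorname{rad}}
\allowdisplaybreaks

\begin{document}
\title{The Reliability Function of Finite--State Channels at High Rates, With and Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallager's random coding exponent for finite--state channels dates from 1968, but matching converses have been available only for special families of channels. We first prove a sphere--packing bound for every finite--state channel, with or without feedback. We then show that, for every indecomposable channel without feedback, Gallager's exponent is the exact reliability function on an interval of rates below capacity, apart from a degenerate case that must be excluded for memoryless channels too. For a class that contains intersymbol interference and Markov fading, the exponent is exact down to the critical rate. An example shows that this is false for general indecomposable channels. We also determine: (i) the high--rate reliability function with feedback, under a stronger mixing condition, (ii) the entire reliability function of variable--length feedback codes, for a class of channels whose state is hidden from both terminals, and (iii) the high--rate reliability function of the deletion channel. The proofs treat the information that crosses a block boundary as a small excess rate, an idea taken from Merhav's converse for finite--state decoders.
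\end{abstract}

\section{Introduction}

The coding theorem for indecomposable finite--state channels (FSCs) was proved by Blackwell, Breiman and Thomasian \cite{BBT58}. Exponential error bounds soon followed \cite{Blackwell61}, and Gallager \cite[Section 5.9]{Gallager68}, building on work of Yudkin, obtained a random coding exponent $\Er(R)$ that is positive at all rates below capacity. For a discrete memoryless channel (DMC), the sphere--packing bound \cite{SGB67}, \cite{Haroutunian68} shows that $\Er(R)$ is optimal above the critical rate. To our knowledge, it has remained open whether this is so for FSCs, even at rates close to capacity.

Matching converses were obtained for special channels with memory, typically with additive or conditionally additive Markov noise. See Kennedy \cite{Kennedy63}, Egarmin \cite{Egarmin69}, and Hayashi and Watanabe \cite{HW20}. Gallager's achievability bound was extended to feedback in \cite{PWG09}. A sphere--packing bound with feedback is known for DMCs, by a method of Augustin \cite{Augustin78} that was completed by Nakibo\u{g}lu \cite{Nakiboglu19}. For variable--length feedback codes, Burnashev's exponent \cite{Burnashev76} was extended by Como, Y\"uksel and Tatikonda \cite{CYT09} to FSCs whose state is observed at both ends. Without this assumption, only bounds appear to be known \cite{AW17}, \cite{HAP22}.

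Two difficulties arise for a general FSC. The optimal input process is unknown, and the transmitter can steer the state, so the composition of a codeword does not determine its performance. In addition, indecomposability says only that the initial state is forgotten with high probability. The exceptional state trajectories are exponentially rare, which is the very scale on which errors are measured.

Our starting point is Merhav's converse for finite--state source--channel coding of individual sequences \cite{Merhav21}. There, time is cut into blocks of length $\ell$, and a decoder state with $s$ values is shown to be worth no more than an excess rate of $(\log s)/\ell$. An exponential bound is then obtained by applying a weak converse to an auxiliary channel and changing the measure. The channel in \cite{Merhav21} is memoryless. We apply the same accounting to the state of the {\em channel}, and also to two other quantities: the parameter that selects the auxiliary channel, and the outputs produced before the initial state is forgotten.

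This gives a sphere--packing bound for all FSCs (Theorem \ref{thm1}). Our main result (Theorem \ref{thm2}) is that the bound meets Gallager's exponent at high rates for every non--degenerate indecomposable channel. For most of the standard models, it does so at all rates above the critical rate. The resulting formula is a limit, as is the capacity formula, but it can be evaluated from blocks of length $\ell$ with an error of $O(1/\ell)$.

Section \ref{form} fixes the notation and the model. Section \ref{pre} collects the background and proves the sphere--packing bound. Section \ref{main} shows when the bound is tight. Section \ref{ext} treats variable--length codes, channels with deletions, and an indecomposable channel for which Gallager's exponent is loose above the critical rate.

\section{Notation Conventions and Problem Formulation}
\label{form}

\subsection{Notation Conventions}

All alphabets are finite and all logarithms are natural. A channel $U$ is a stochastic matrix $\{U(z|a)\}$. For an input distribution $Q$, the joint law of the input and the output is $Q\circ U$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$. The parameters $\rho>0$ and $\alpha\in(0,1)$ are always related by $\alpha=1/(1+\rho)$, and the same holds when they carry a subscript. The R\'enyi divergence and the R\'enyi radius are
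\[
D_\alpha(p\|q)=\frac{1}{\alpha-1}\ln\sum_z p(z)^\alpha q(z)^{1-\alpha},\qquad
\rad_\alpha(U)=\min_q\max_a D_\alpha(U(\cdot|a)\|q).
\]
A minimizing $q$ is called a {\em center} of $U$. For any non--negative matrix $U$, Gallager's sum is
\[
Z_\rho(Q,U)=\sum_z\Big[\sum_a Q(a)U(z|a)^\alpha\Big]^{1/\alpha}.
\]
It is non--decreasing, homogeneous of degree one, and concave in $U$.

\subsection{Problem Formulation}

An FSC is a kernel $P(y,s'|x,s)$, where $x\in\calX$ is the input, $y\in\calY$ is the output, and $s,s'\in\calS$ are the current state and the next state. We write $|\calS|=A$ and $|\calY|=\gamma$. Neither terminal observes the state.

A {\em strategy} of length $n$ is a sequence $f=(f_1,\ldots,f_n)$ of maps, which produces the inputs $x_i=f_i(y^{i-1})$. We treat two settings together. With feedback, $\calF_n$ is the set of all strategies. Without feedback, $\calF_n$ contains only the strategies with constant maps, so that $\calF_n=\calX^n$. Every quantity below is defined separately in each setting.

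Let $P_n(y,t|f,s)$ be the probability of the output $y\in\calY^n$ and the final state $t$, given $f$ and the initial state $s$. Let $P_n(y|f,s)$ be its marginal. We write $P_n$ for this marginal viewed as a channel with input $(f,s)$, and $P_n^s$ for the channel with input $f$ when $s$ is fixed. If $f_y$ denotes the continuation of $f$ after $y$, then
\begin{equation}\label{split}
P_{n+m}(yy'|f,s)=\sum_t P_n(y,t|f,s)\,P_m(y'|f_y,t).
\end{equation}
Thus, given $y$, the law of the next $m$ outputs is a mixture of rows of $P_m$.

A code of rate $R>0$ has $M=\lceil e^{nR}\rceil$ equiprobable messages, a strategy in $\calF_n$ for each message, and a decoder. Let $P_e(n,R)$ be the minimum, over codes, of the maximum over $s$ of the average error probability. The capacity $C$ is the supremum of the rates for which $P_e(n,R)\to0$. Our objective is the reliability function,
\[
E(R)=\lim_{n\to\infty}-\frac1n\ln P_e(n,R),
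\]
including the existence of the limit. We consider three classes of channels. In each definition, $N$ is some fixed positive integer.

\begin{enumerate}
\item The FSC is {\em indecomposable} if there are $\kappa>0$ and a map $\sigma:\calX^N\to\calS$ such that $\Pr\{S_N=\sigma(u)\,|\,u,s\}\ge\kappa$ for all inputs $u\in\calX^N$ and all initial states $s$. This is equivalent to the usual definition \cite[Theorem 4.6.3]{Gallager68}.
\item It is {\em primitive} if, for every $u\in\calX^N$, the support of $S_N$ does not depend on the initial state.
\item It is {\em strongly primitive} if, for every $u\in\calX^N$, the support of $(Y^N,S_N)$ does not depend on the initial state.
\end{enumerate}

Each class contains the next one. Suppose, for example, that the state consists of the last few inputs together with an irreducible aperiodic Markov chain, and that the output is a memoryless noisy function of the input and the current state. This model covers intersymbol interference, the Gilbert--Elliott channel, and their combinations. It is primitive, and it is strongly primitive if all output probabilities are positive.

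\section{Background and Preliminary Results}
\label{pre}

We use three standard facts about a finite channel $U$. First \cite[Theorem 5.6.1]{Gallager68}, if $M$ codewords are drawn independently from $Q$ and $\rho\le1$, then the expected error probability of maximum likelihood decoding is at most $M^\rho Z_\rho(Q,U)$. Second \cite{Csiszar95},
\begin{align}
-\ln Z_\rho(Q,U)&=\rho\min_q D_\alpha(Q\circ U\|Q\times q),\label{sibson}\\
\max_Q\,[-\ln Z_\rho(Q,U)]&=\rho\cdot\rad_\alpha(U).\label{radius}
\end{align}
Third \cite{EH14}, $D_\alpha$ obeys the data processing inequality, is non--decreasing in $\alpha$, is at most $D$, and satisfies
\begin{equation}\label{var}
\rho D_\alpha(p\|q)=\min_V\,[D(V\|p)+\rho D(V\|q)].
\end{equation}

The excess--rate principle will be used in two forms. If $q$ is the average of $q_1,\ldots,q_J$, then $q\ge q_j/J$, and so
\begin{equation}\label{avg}
D_\alpha(p\|q)\le D_\alpha(p\|q_j)+\ln J.
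\end{equation}
The second form is part (b) of the next lemma, whose inequalities are implicit in \cite[Section 5.9]{Gallager68}. Here $\rho$ and $Q$ are fixed and are omitted from the notation.

\begin{lemma}\label{side}
(a) For non--negative matrices $U_j$, we have $Z(\sum_jU_j)^\alpha\le\sum_jZ(U_j)^\alpha$.\\
(b) If $U(z|a)=\sum_{j=1}^J U'(z,j|a)$, then $Z(U')\le Z(U)\le J^\rho Z(U')$. In particular, a channel with $J$ outputs has $J^{-\rho}\le Z\le1$.
\end{lemma}

\noindent{\em Proof.} Part (a) follows from $(\sum_ju_j)^\alpha\le\sum_ju_j^\alpha$ and Minkowski's inequality with exponent $1/\alpha$. For (b), let $U_j=U'(\cdot,j|\cdot)$, so that $Z(U')=\sum_jZ(U_j)$. The left inequality follows from concavity and homogeneity. The right one follows from (a) and $\sum_jZ(U_j)^\alpha\le J^{1-\alpha}[\sum_jZ(U_j)]^\alpha$. $\Box$

\medskip
Define
\[
G_n(\rho)=\max_Q\min_s\,[-\ln Z_\rho(Q,P_n^s)],\qquad r_n(\rho)=\rad_\alpha(P_n),
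\]
where $Q$ ranges over the distributions on $\calF_n$. By (\ref{radius}), $0\le G_n(\rho)\le\rho r_n(\rho)\le\rho n\ln\gamma$.

\begin{lemma}\label{add}
The limits $F(\rho)=\lim_n G_n(\rho)/n$ and $r(\rho)=\lim_n r_n(\rho)/n$ exist, and for every $\ell$,
\begin{equation}\label{sandwich}
\frac{G_\ell(\rho)-\rho\ln A}{\ell}\le F(\rho)\le\rho\, r(\rho)\le\frac{\rho\, r_\ell(\rho)}{\ell}.
\end{equation}
\end{lemma}

\noindent{\em Proof.} The claim about $G_n$ is Gallager's. Concatenate independent strategies drawn from $Q$ and $Q'$. Apply Lemma \ref{side}(b) twice, first to reveal the intermediate state in (\ref{split}) and then to remove it from the first factor. This gives
\[
Z_\rho(Q\times Q',P_{n+m}^s)\le A^\rho Z_\rho(Q,P_n^s)\max_tZ_\rho(Q',P_m^t).
\]
Hence $G_n(\rho)-\rho\ln A$ is superadditive.

For $r_n$ we use the following {\em product rule}. Suppose that the law of $Y$ is within $D_\alpha$--divergence $b$ of $q$. Suppose also that, given any value of $Y$, the law of $Y'$ is a mixture of laws within $D_\alpha$--divergence $b'$ of $q'$. Then the law of $(Y,Y')$ is within $b+b'$ of $q\times q'$. Indeed, by concavity, $\sum_{y'}p(y'|y)^\alpha q'(y')^{1-\alpha}\ge e^{-(1-\alpha)b'}$ for every $y$, and it remains to sum over $y$ with the weights $p(y)^\alpha q(y)^{1-\alpha}$. By (\ref{split}), $r_n(\rho)$ is therefore subadditive. Fekete's lemma completes the proof. $\Box$

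\medskip
Set $F(0)=0$. Gallager's exponent and its critical rate are
\begin{align*}
\Er(R)&=\sup_{0\le\rho\le1}[F(\rho)-\rho R],\\
\Rcr&=\inf\{R\ge0:\ F(\rho)-\rho R\le\Er(R)\ \mbox{ for all }\rho>1\}.
\end{align*}
Since the slope of $\Er$ is at least $-1$, the condition in braces holds for every $R>\Rcr$.

Apply the random coding bound to the channel $A^{-1}\sum_sP_n^s$, and use Lemma \ref{side}(b) to reveal $s$. The error probability from any one state is at most $A$ times that of this averaged channel. Hence $P_e(n,R)\le A^{1+\rho}M^\rho e^{-G_n(\rho)}$ for $\rho\le1$, which is the known achievability result \cite{Gallager68}, \cite{PWG09}:
\begin{equation}\label{ach}
\liminf_{n\to\infty}-\frac1n\ln P_e(n,R)\ge\Er(R).
\end{equation}

The function $r(\rho)$ is non--increasing. We define
\[
R_\infty=\lim_{\rho\to\infty}r(\rho),\qquad \Esp(R)=\sup_{\rho>0}\rho\,[r(\rho)-R].
\]
On $(R_\infty,\infty)$, the function $\Esp$ is non--negative, finite and convex, and hence continuous. It is infinite below $R_\infty$.

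\begin{theorem}\label{thm1}
Consider any FSC, with or without feedback, and any fixed initial state, which may be known to both terminals. If $R>R_\infty$, then the error probabilities $\epsilon_n$ of any sequence of codes of rate $R$ satisfy
\[
\limsup_{n\to\infty}-\frac1n\ln\epsilon_n\le\Esp(R).
\]
\end{theorem}

\noindent{\bf Discussion.}

No assumption is made on the evolution of the state. Averaging centers of the $A$ channels $P_\ell^s$ and using (\ref{avg}), we get
\begin{equation}\label{excess}
r(\rho)\le\frac{r_\ell(\rho)}{\ell}\le\frac1\ell\max_s\rad_\alpha(P_\ell^s)+\frac{\ln A}{\ell}.
\end{equation}
Every $\ell$ thus yields an explicit converse, in which the channel state appears as an excess rate of $(\ln A)/\ell$, just as the decoder state does in \cite{Merhav21}.

The proof lets the auxiliary channel depend on the strategy and the state in each block. Averaging R\'enyi centers, and adapting their order to the message and the past, are ideas of Augustin \cite{Augustin78}, \cite{Nakiboglu19}. The gain from working with long blocks was also observed by Palaiyanur and Sahai \cite{PS15}. The change of measure at the end follows \cite{Merhav21} and goes back to Haroutunian \cite{Haroutunian68}. We begin by constructing the auxiliary channel.

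\begin{lemma}\label{aux}
Let $R>R_\infty$ and $\eta>0$. For all large $\ell$, there are a distribution $q$ on $\calY^\ell$ and a channel $V$ such that, for all $f\in\calF_\ell$ and $s\in\calS$,
\[
D(V(\cdot|f,s)\|q)\le\ell R,\qquad D(V(\cdot|f,s)\|P_\ell(\cdot|f,s))\le\ell\,[\Esp(R)+\eta].
\]
\end{lemma}

\noindent{\em Proof.} Let $h=\eta/(2R)$ and $\rho_j=jh$. Choose $J$ such that $r(\rho_J)<R$. For all large $\ell$,
\begin{equation}\label{grid}
r_\ell(\rho_J)+\ln J\le\ell R,\qquad
\rho_j[r_\ell(\rho_j)+\ln J]\le\ell\,[\rho_jr(\rho_j)+\eta/2],\quad 1\le j\le J.
\end{equation}
Let $q$ be the average of centers of $P_\ell$ of the orders $\alpha_1,\ldots,\alpha_J$. Fix $(f,s)$, and put $p=P_\ell(\cdot|f,s)$ and $\varphi(\rho)=\rho D_\alpha(p\|q)$. By (\ref{var}), $\varphi$ is non--decreasing. The ratio $\varphi(\rho)/\rho$ is non--increasing, and by (\ref{avg}), $\varphi(\rho_j)\le\rho_j[r_\ell(\rho_j)+\ln J]$.

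For $\rho\in(\rho_j-h,\rho_j]$ with $1\le j\le J$, (\ref{grid}) now gives
\[
\varphi(\rho)-\rho\ell R\le\varphi(\rho_j)-\rho_j\ell R+h\ell R\le\ell\,[\Esp(R)+\eta].
\]
For $\rho>\rho_J$, it gives $\varphi(\rho)-\rho\ell R\le0$. Therefore,
\[
\sup_{\rho>0}\min_V\big\{D(V\|p)+\rho\,[D(V\|q)-\ell R]\big\}\le\ell\,[\Esp(R)+\eta].
\]
We may restrict $V$ to the common support of $p$ and $q$, which is non--empty because $\varphi$ is finite. On this compact convex set of distributions, the expression in braces is continuous and convex in $V$, and it is affine in $\rho$. By the minimax theorem, a single $V$ satisfies the bound for all $\rho>0$. Letting $\rho\to\infty$ gives the first assertion, and letting $\rho\to0$ gives the second. $\Box$

\medskip
\noindent{\em Proof of Theorem \ref{thm1}.}
Fix $R'\in(R_\infty,R)$ and $\eta>0$, and take $\ell$, $q$ and $V$ from Lemma \ref{aux} at the rate $R'$. Extend the code arbitrarily to $k=\lceil n/\ell\rceil$ blocks. Let $W$ be the message, $\bY_b$ the output of block $b$, and $T_b$ the state at the start of that block. The strategy $f^{(b)}$ used in block $b$ is a function of $(W,\bY^{b-1})$.

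Under the true law $\mathbb{P}$, the block $\bY_b$ is drawn from $P_\ell(\cdot|f^{(b)},T_b)$, and $T_{b+1}$ is then drawn from its conditional law given $(f^{(b)},T_b,\bY_b)$. Define $\mathbb{V}$ by replacing $P_\ell$ with $V$ in the first step and leaving the second step unchanged. This is well defined because $V(\cdot|f,s)\ll P_\ell(\cdot|f,s)$. Under $\mathbb{V}$,
\[
I(W;\bY^k)\le\sum_{b=1}^kI(W,T_b;\bY_b|\bY^{b-1})\le\sum_{b=1}^k\bE\, D(V(\cdot|f^{(b)},T_b)\|q)\le k\ell R'.
\]
By Fano's inequality, $\mathbb{V}\{\mbox{error}\}\ge1-R'/R-o(1)$. Next,
\[
\Lambda=\ln\frac{d\mathbb{V}}{d\mathbb{P}}=\sum_{b=1}^k\ln\frac{V(\bY_b|f^{(b)},T_b)}{P_\ell(\bY_b|f^{(b)},T_b)}.
\]
Under $\mathbb{V}$, the summands are bounded by a constant that does not depend on $n$. Given the message and all earlier outputs and states, each has conditional mean at most $\ell[\Esp(R')+\eta]$. Chebyshev's inequality for martingale differences shows that $\Lambda\le k\ell[\Esp(R')+2\eta]$ with $\mathbb{V}$--probability $1-o(1)$. Intersecting this event with the error event, we obtain
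\[
\epsilon_n\ge\Big[1-\frac{R'}{R}-o(1)\Big]\exp\{-k\ell\,[\Esp(R')+2\eta]\}.
\]
Let $n\to\infty$, then $\eta\to0$, and finally $R'\uparrow R$. $\Box$

\section{The Reliability Function}
\label{main}

We now show that Theorem \ref{thm1} meets (\ref{ach}).

\begin{theorem}\label{thm2}
(a) Let the FSC be indecomposable, with no feedback. Choose any $\rho_*\in(0,1]$ such that $(1-\kappa)\gamma^{\rho_*N}<1$, and let $R_*=r(\rho_*)$. Then $E(R)=\Er(R)$ for all $R>R_*$.\\
(b) Let the FSC be primitive with no feedback, or strongly primitive with feedback. Then $E(R)=\Er(R)$ for all $R>\Rcr$.\\
(c) If $R_\infty<C$, then $R_*<C$ in part (a), and $\Rcr<C$ in part (b).
\end{theorem}

\noindent{\bf Discussion.}

The achievability bound holds for an unknown initial state, and the converse holds for any known one. In the stated ranges, therefore, neither the initial state nor the knowledge of it affects the exponent.

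The exponent is also computable. With $\rho_*=1$ in part (b), the proof shows that
\[
E(R)=\sup_{0<\rho\le\rho_*}\Big[\frac{G_\ell(\rho)}{\ell}-\rho R\Big]+O\Big(\frac1\ell\Big)
\]
in these ranges, with an explicit constant.

The condition $R_\infty<C$ cannot be dropped even for DMCs. For a noiseless channel, $R_\infty=C$, and $\Er(R)$ is loose at every rate below capacity. The condition is usually easy to check. Suppose that a set of $B$ output strings has probability at least $\lambda^n$ under every $(f,s)$, where $\lambda>0$. Taking $q$ uniform on this set gives
\[
r_n(\rho)\le\ln B+\frac{n}{\rho}\ln\frac1\lambda,\qquad\mbox{and so}\qquad R_\infty\le\frac{\ln B}{n}.
\]
In particular, $R_\infty=0$ if some output letter is possible for every input and state.

As an example that is not primitive, consider Blackwell's binary trapdoor channel, in which a fair coin decides which of $x$ and $s$ is emitted, and the other becomes the next state. Here $N=1$, $\kappa=1/2$ and $\gamma=2$, so every $\rho_*<1$ is allowed. Any input of even length can produce a string of doubled symbols, so $R_\infty$ is at most half a bit. This is below the known lower bounds on the capacity (see \cite{HSPKS21}).

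The difference between parts (a) and (b) is real, as Subsection \ref{counter} shows. We do not determine $E(R)$ below $R_*$ for channels that are not primitive, nor below $\Rcr$.

The proof has two ingredients. The first says that the initial state changes Gallager's sum by at most a constant factor. For an indecomposable channel, the probability of not having forgotten the state after $j$ rounds of $N$ symbols is at most $(1-\kappa)^j$. The outputs of those rounds, charged as excess rate, are worth a factor of at most $\gamma^{\rho jN}$. The first effect dominates when $\rho\le\rho_*$.

\begin{lemma}\label{forget}
For $0<\rho\le\rho_*$ in case (a), and for all $\rho>0$ in case (b), there is a finite $K(\rho)$ such that
\[
Z_\rho(Q,P_n^{s'})\le e^{K(\rho)}Z_\rho(Q,P_n^s)\qquad\mbox{for all }n,Q,s,s'.
\]
Moreover, $K(\rho)$ is bounded on $(0,\rho_*]$, where $\rho_*=1$ in case (b).
\end{lemma}

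The second ingredient excludes the possibility that $r(\rho)=C$ for all small $\rho$, which would leave part (a) with no rates below capacity. Strict monotonicity of $r_n(\rho)$ need not survive the limit $n\to\infty$, so a separate argument is required.

\begin{lemma}\label{strict}
Suppose that $r(\rho_1)>R_\infty$ and that $r_n(\rho_1)-nr(\rho_1)$ is bounded in $n$. Then $r(\rho_2)<r(\rho_1)$ for every $\rho_2>\rho_1$.
\end{lemma}

These lemmas are proved in Appendices A and B, respectively.

\medskip
\noindent{\em Proof of Theorem \ref{thm2}.}
Let $\rho$ be in the range of Lemma \ref{forget}. By that lemma and (\ref{radius}), $\rho\cdot\rad_\alpha(P_n^s)\le G_n(\rho)+K(\rho)$ for every $s$. Combining this with (\ref{excess}) and (\ref{sandwich}), we get
\begin{equation}\label{tight}
nF(\rho)\le\rho\, r_n(\rho)\le G_n(\rho)+K(\rho)+\rho\ln A\le nF(\rho)+K(\rho)+2\rho\ln A.
\end{equation}
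Hence $F(\rho)=\rho\,r(\rho)$, the difference $r_n(\rho)-nr(\rho)$ is bounded, and $|F(\rho)-G_n(\rho)/n|\le[K(\rho)+\rho\ln A]/n$.

For (a), let $R>R_*$, so that $R>R_\infty$. For $\rho>\rho_*$ we have $\rho[r(\rho)-R]\le0$. Consequently,
\[
\Esp(R)=\sup_{0\le\rho\le\rho_*}[F(\rho)-\rho R]\le\Er(R),
\]
and the claim follows from Theorem \ref{thm1} and (\ref{ach}).

For (b), $F(\rho)=\rho\,r(\rho)$ for all $\rho$, so $\Esp(R)=\Er(R)<\infty$ for every $R>\Rcr$. This forces $\Rcr\ge R_\infty$, and Theorem \ref{thm1} applies again. Note also that $\Rcr\le r(1)$, because $F(\rho)-\rho R\le0$ when $\rho>1$ and $R\ge r(1)$.

For (c), it now suffices to show that $r(\rho_*)<C$, with $\rho_*=1$ in case (b). By (\ref{ach}), every rate below $r(\rho_*/2)$ is achievable, so $r(\rho_*/2)\le C$. If $r(\rho_*/2)=R_\infty$, then $r(\rho_*)=R_\infty<C$. Otherwise, Lemma \ref{strict} gives $r(\rho_*)<r(\rho_*/2)\le C$. $\Box$

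\section{Variations, Modifications and Extensions}
\label{ext}

\subsection{Variable--Length Codes with Feedback}

Here the strategies use feedback and have unlimited length, and the decoder decides at a stopping time $\tau$ of the output sequence. Let $P_v(n,R)$ be the infimum of the error probability, maximized over the initial state, among codes with $\lceil e^{nR}\rceil$ messages and $\bE\tau\le n$ from every initial state. Assume that every output letter has probability at least $\lambda>0$ for every $(x,s)$, and define
\[
c_n=\min_q\max_{f,s}D(P_n(\cdot|f,s)\|q),\qquad
\Delta_n=\max_{f,s,f',s'}D(P_n(\cdot|f,s)\|P_n(\cdot|f',s')).
\]
Thus $c_n$ is the Shannon capacity of $P_n$. By convexity, these quantities also bound the corresponding divergences for mixtures of rows of $P_n$. By (\ref{split}) and the chain rule, both sequences are subadditive. Let $c=\lim c_n/n$ and $\Delta=\lim\Delta_n/n$, so that $c_n\ge nc$ and $\Delta_n\ge n\Delta$.

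\begin{theorem}\label{thm3}
Let the FSC be strongly primitive, with $\lambda>0$. Then its feedback capacity is $C=c$, and for $0<R<C$,
\[
\lim_{n\to\infty}-\frac1n\ln P_v(n,R)=\Delta\Big(1-\frac RC\Big).
\]
\end{theorem}

Burnashev's straight line therefore holds without the state observations assumed in \cite{CYT09}. The direct part uses the scheme of Yamamoto and Itoh \cite{YI79}. The converse applies the argument of Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{BNRT09} to blocks.

\medskip
\noindent{\em Proof of the direct part.}
We use the following observation. Suppose that $\Lambda_n/n$ is uniformly bounded above, that $\bE\Lambda_n\ge n\theta$, and that $\Pr\{\Lambda_n>n(\theta+\eta)\}\to0$ for every $\eta>0$. Then $\bE(\Lambda_n/n-\theta)^+\to0$, and hence $\Lambda_n/n\to\theta$ in probability.

Let $(f,s,f',s')$ attain $\Delta_n$, let $Y^n\sim P_n(\cdot|f,s)$, and put
\[
\Lambda_n=\ln\frac{P_n(Y^n|f,s)}{P_n(Y^n|f',s')}\le n\ln\frac1\lambda.
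\]
For fixed $\ell$, the chain rule writes $\Lambda_n$ as a bounded remainder plus a sum over $\ell$--blocks of bounded terms, each with conditional mean at most $\Delta_\ell$. Chebyshev's inequality, with $\ell$ large, verifies the tail condition. Thus $\Lambda_n/n\to\Delta$ in probability.

Next, draw $(f,s)$ from a capacity--achieving input of $P_n$, with output law $q_n$. The information density $\imath_n=\ln[P_n(Y^n|f,s)/q_n(Y^n)]$ has mean $c_n$ and is at most $n\ln(1/\lambda)$. Let $q'$ be the product, over $\ell$--blocks, of the minimizer in $c_\ell$, with the uniform law on any leftover symbols. Then
\[
\imath_n=\ln\frac{P_n(Y^n|f,s)}{q'(Y^n)}+\ln\frac{q'(Y^n)}{q_n(Y^n)}.
\]
The first term is handled as before, with $c_\ell$ in place of $\Delta_\ell$. The second exceeds $n\eta$ with probability at most $e^{-n\eta}$, by Markov's inequality. Hence $\imath_n/n\to c$ in probability.

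By Feinstein's lemma, at every rate below $c$ there are codes for $P_n$, with codewords of the form $(f,s)$, whose maximal error probability vanishes. By (\ref{compare}) in Appendix A, changing the initial state multiplies any probability by at most a constant $1/\mu$. The strategies alone therefore form a good code from every initial state, so $C\ge c$. Fano's inequality gives $C\le c$.

Now fix a small $\eta>0$ and use rounds of length $\lfloor(1-\eta)n\rfloor$. The first $\lceil n(R/C+\eta)\rceil$ symbols of a round carry the message by such a code. In the remaining $m$ symbols, the transmitter uses the pair that attains $\Delta_m$. It sends $f$ if the receiver's tentative decision is correct, and $f'$ otherwise. The receiver stops if $\Lambda_m\ge m(\Delta-\eta)$, and otherwise a new round begins.

Uniformly in the message and in the state at the start of a round, the probability of repeating the round vanishes. The probability of stopping with a wrong decision is at most $\mu^{-1}e^{-m(\Delta-\eta)}$. For large $n$, therefore, $\bE\tau\le n$ and the error probability is at most $2\mu^{-1}e^{-m(\Delta-\eta)}$. Since $m/n\to1-R/C-2\eta$, it remains to let $\eta\to0$.

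\medskip
\noindent{\em Proof of the converse.}
Fix $\ell$, $\delta\in(0,1/3)$, and an initial state. By the direct part, it suffices to consider codes with error probability at most $\epsilon$, where $\epsilon\le\delta^2$. Extend the transmission to $\nu=\lceil\tau/\ell\rceil$ blocks, so that $\bE\nu\le n/\ell+1$. Let $\pi_b$ be the posterior distribution of the message after $b$ blocks. Let $\nu_1$ be the smaller of $\nu$ and the first $b$ with $\max_w\pi_b(w)\ge1-\delta$.

Given any output history, one block reduces the expected entropy of $\pi_b$ by at most $c_\ell$. If the threshold has not been reached by time $\nu$, then the posterior error probability exceeds $\delta$, so this event has probability at most $\epsilon/\delta\le\delta$. Otherwise, $H(\pi_{\nu_1})\le\ln2+\delta\ln M$. Optional stopping gives
\begin{equation}\label{phase1}
c_\ell\,\bE\nu_1\ge(1-2\delta)nR-\ln2.
\end{equation}

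One block multiplies the posterior of any set of messages by at least $\lambda^\ell$. Hence no message has posterior above $1-\delta'$ at time $\nu_1$, where $\delta'=\delta\lambda^\ell$. At that time, split the messages into two sets $\calM_0,\calM_1$, each of posterior at least $\delta'$. To do so, take for $\calM_0$ a single message of posterior at least $\delta'$ if one exists, and otherwise add messages to $\calM_0$ until its posterior reaches $\delta'$.

Let $\calM_i$ be the set that contains the true message, and for $b\ge\nu_1$ put $L_b=\ln[\pi_b(\calM_i)/\pi_b(\calM_{1-i})]$. The increments of $L_b$ are bounded. Given $i$ and the output history, the mean increment is a divergence between two mixtures of rows of $P_\ell$, so it is at most $\Delta_\ell$. Thus
\begin{equation}\label{phase2}
\bE L_\nu\le\ln(1/\delta')+\Delta_\ell\,\bE(\nu-\nu_1).
\end{equation}
Given the final output history, the mean of $L_\nu$ is $\psi(e)$, where $e=\min_j\pi_\nu(\calM_j)$ and $\psi(e)=(1-2e)\ln[(1-e)/e]$. Any decision has posterior error probability at least $e$, so $\bE e\le\epsilon$. Since $\psi$ is convex and decreasing on $(0,1/2]$, we have $\bE L_\nu\ge\psi(\epsilon)$. Together with (\ref{phase1}) and (\ref{phase2}), this gives
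\[
\psi(\epsilon)\le\ln\frac1{\delta'}+\Delta_\ell\Big[\frac n\ell+1-\frac{(1-2\delta)nR-\ln2}{c_\ell}\Big].
\]
As $\psi(\epsilon)\sim\ln(1/\epsilon)$ for $\epsilon\to0$, the converse follows upon dividing by $n$ and letting $n\to\infty$, then $\delta\to0$, and then $\ell\to\infty$. $\Box$

\subsection{Channels with Deletions and Insertions}

Suppose that each input letter is independently replaced by a random string of length at most $B$, and that the receiver sees the concatenation of these strings. There is no feedback. Let $P_n$ be the resulting channel with input alphabet $\calX^n$, and define all quantities as before, with $A=1$. The variable charged as excess rate is now the length of each output block. Revealing these lengths is a standard step, used in \cite{MD25} for finite--length bounds.

\begin{theorem}\label{thm4}
For such a channel, $E(R)=\Er(R)$ for all $R>\Rcr$, and for every $\ell$,
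\[
0\le\frac{G_\ell(\rho)}{\ell}-F(\rho)\le\frac{\rho\ln(B\ell+1)}{\ell}.
\]
For the binary deletion channel with deletion probability $d\in(0,1)$, we have $\Rcr<C(d)$.
\end{theorem}

\noindent{\em Proof.} By (\ref{radius}), $G_n=\rho r_n$. This sequence is subadditive by data processing, so $F=\rho r=\inf_nG_n/n$. Use independent optimal inputs in $k$ blocks, and apply Lemma \ref{side}(b) to the $k$ output lengths. This gives $G_{k\ell}\ge k[G_\ell-\rho\ln(B\ell+1)]$, which proves the displayed bounds.

The random coding bound gives (\ref{ach}). For the converse, show the decoder the outputs of the $\lfloor n/\ell\rfloor$ complete blocks separately, together with the leftover input letters. The latter add at most $\ell\ln|\calX|$ to the mutual information. Lemma \ref{aux} and the proof of Theorem \ref{thm1} then apply. As in Theorem \ref{thm2}(b), we obtain $E(R)=\Er(R)$ for $R>\Rcr$, and $\Rcr\le r(1)$.

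For the deletion channel, use (\ref{var}) with $\rho=1$. Take for $V$ the $n$--letter deletion channel with parameter $d'>d$, and for $q$ its capacity--achieving output law. The normalized $n$--letter capacities converge to $C(d')$ \cite{Dobrushin67}, and $C(d')\le C(d)(1-d')/(1-d)$ by Rahmati and Duman \cite{RD12}. Data processing, applied to the deletion pattern, then gives
\[
r(1)\le D(d'\|d)+\frac{1-d'}{1-d}\,C(d),
\]
where $D(d'\|d)=O((d'-d)^2)$ is the binary divergence. Since $C(d)>0$ \cite{MD06}, the right--hand side is less than $C(d)$ when $d'-d$ is small. $\Box$

\subsection{An Indecomposable Channel for Which Gallager's Exponent Is Loose}
\label{counter}

For a compound channel, it can pay to choose $\rho$ separately for each component. The same effect occurs in an indecomposable channel with slowly decaying transient states.

Let the input be binary, with no feedback, and let there be three states, $a$, $b$ and $o$. The output displays the current state. In state $a$, the input passes through a binary symmetric channel with crossover probability $1/9$. In state $b$, it passes through an erasure channel with erasure probability $\xi$. In state $o$, it passes without noise. State $o$ is absorbing. Each of the other two states moves to $o$ with probability $\kappa$, independently of the input and the noise, and otherwise stays unchanged. This channel is indecomposable.

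The Gallager functions of the two noisy channels, attained by the uniform input, are
\begin{align*}
g_a(\rho)&=\rho\ln2-(1+\rho)\ln[(1/9)^\alpha+(8/9)^\alpha],\\
g_b(\rho)&=-\ln[\xi+(1-\xi)2^{-\rho}].
\end{align*}
Choose $\xi\approx0.585$ so that $g_a(1/2)=g_b(1/2)$. Then $g_a'(1/2)\approx0.193$ and $g_b'(1/2)\approx0.232$. Let $R=0.21$ and $g=\min\{g_a,g_b\}$. The concave function $g(\rho)-\rho R$ has its unique maximum, say $E_1$, at $\rho=1/2$. On the other hand,
\[
E_2=\min_{i\in\{a,b\}}\ \max_{0\le\rho\le1}[g_i(\rho)-\rho R]>E_1,
\]
because neither derivative equals $R$ at $\rho=1/2$.

From initial state $a$ or $o$, the receiver can degrade its output to that of the memoryless binary symmetric channel. From $b$, it can degrade it to that of the erasure channel. Degrading does not decrease $Z_\rho$, so $F\ge g$. Each noisy state persists throughout the block with probability at least $(1-\kappa)^n$, so $F\le g-\ln(1-\kappa)$. For small $\kappa$, it follows that $\Er(R)<E_2$. It also follows that $\sup_{\rho\ge1}[F(\rho)-\rho R']<\Er(R')$ for all $R'$ near $R$, so that $R>\Rcr$.

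Now draw a code uniformly at random, and decode it by maximum likelihood for the initial state displayed in the first output. The random coding bound may be used with a different $\rho$ for each initial state. The sum of the three expected error probabilities is therefore $O(e^{-nE_2})$. An exponent strictly larger than $\Er(R)$ is thus achievable at a rate above $\Rcr$.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix proves Lemma \ref{forget}. We omit $\rho$ and $Q$ from $Z_\rho(Q,\cdot)$. For $n\le N$, the claim follows from $\gamma^{-\rho N}\le Z\le1$, so assume that $n>N$.

\medskip
\noindent{\em Strongly primitive channels.} Let $\mu$ be the smallest positive value of $P_N(y,t|u,s)$ with $u\in\calX^N$. A strategy and an output string determine the inputs. Hence strong primitivity and (\ref{split}) give
\begin{equation}\label{compare}
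P_n(y|f,s')\le\mu^{-1}P_n(y|f,s)\qquad\mbox{for all }y,f,s,s'.
\end{equation}
It follows that $Z(P_n^{s'})\le\mu^{-1}Z(P_n^s)$.

\medskip
\noindent{\em Primitive channels without feedback.} Let $\tilde P^s$ be $P_n^s$ with its first $N$ outputs discarded. Let $\tilde\mu$ be the smallest positive value of $\Pr\{S_N=t\,|\,u,s\}$. Then $\tilde P^{s'}\le\tilde\mu^{-1}\tilde P^s$, and by Lemma \ref{side}(b),
\[
Z(P_n^{s'})\le Z(\tilde P^{s'})\le\tilde\mu^{-1}Z(\tilde P^s)\le\tilde\mu^{-1}\gamma^{\rho N}Z(P_n^s).
\]

\medskip
\noindent{\em Indecomposable channels without feedback.} We use the splitting construction for Markov chains \cite{Nummelin78}. Divide time into $k=\lfloor n/N\rfloor$ rounds of length $N$ and a remainder. Suppose that a round starts in state $t$, has input $u$, and ends in state $\sigma(u)$. We then {\em mark} it with probability $\kappa/\Pr\{S_N=\sigma(u)\,|\,u,t\}$. Rounds that end elsewhere are not marked. Given the input and the past, every round is marked with probability exactly $\kappa$.

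If round $j$ is marked, the state at time $jN$ is a function of the input. Given the input, the later outputs are then independent of the earlier ones. Their law is a channel $H_j$, from $\calX^n$ to $\calY^{n-jN}$, that does not depend on the initial state. We write $U\otimes H_j$ for the channel that applies $U$ and $H_j$ independently to the same input.

Starting from $s$ and keeping only the event that round $j$ is marked, we get $P_n^s\ge\kappa\,U_j\otimes H_j$ for some channel $U_j$ with output alphabet $\calY^{jN}$. By Lemma \ref{side}(b),
\begin{equation}\label{lower}
Z(P_n^s)\ge\kappa\gamma^{-\rho jN}Z(H_j)\quad(1\le j\le k),\qquad Z(P_n^s)\ge\gamma^{-\rho(k+1)N}.
\end{equation}
Starting from $s'$ and conditioning on the first marked round, we get
\[
P_n^{s'}=\sum_{j=1}^k\kappa(1-\kappa)^{j-1}\,U_j'\otimes H_j+(1-\kappa)^kU',
\]
where $U_j'$ and $U'$ are channels. Lemma \ref{side}(b) gives $Z(U_j'\otimes H_j)\le Z(H_j)$ and $Z(U')\le1$. By Lemma \ref{side}(a) and (\ref{lower}),
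\[
Z(P_n^{s'})^\alpha\le Z(P_n^s)^\alpha\sum_{j=1}^{k+1}\big[(1-\kappa)^{j-1}\gamma^{\rho jN}\big]^\alpha.
\]
For $\rho\le\rho_*$, the geometric series converges, and so
\[
Z(P_n^{s'})\le\gamma^{\rho N}\Big(1-\big[(1-\kappa)\gamma^{\rho N}\big]^\alpha\Big)^{-1/\alpha}Z(P_n^s).
\]
In all three cases, the factor is bounded for $\rho\in(0,\rho_*]$. $\Box$

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

This appendix proves Lemma \ref{strict}. The idea is to choose a length at which one very noisy block occurs on average. Forcing such a block at a random location changes the channel law by a bounded amount, but it lowers the radius in proportion to the length of the block.

Write $\bar r=r(\rho_1)$, and let $r_m(\rho_1)\le m\bar r+K_1$ for all $m\ge0$, with $r_0=0$. Choose $R\in(R_\infty,\bar r)$. For a large $\ell$, take $V$ and $q$ from Lemma \ref{aux} with $\eta=1$. Since $V(\cdot|f,s)\ll P_\ell(\cdot|f,s)$ for all $(f,s)$, there are an integer $k\ge2$ and a channel $V'$ such that
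\[
P_\ell=\frac1kV+\Big(1-\frac1k\Big)V'.
\]

Let $n=k\ell$. The channel $P_n$ can be generated as follows. Each of its $k$ blocks is independently {\em flagged} with probability $1/k$. The output of a flagged block is drawn from $V$, and that of any other block from $V'$. The next state is drawn from its true conditional law, as in the proof of Theorem \ref{thm1}. Let $U_j$ be the channel obtained by conditioning only on the event that block $j$ is flagged, and let $\bar U=k^{-1}\sum_jU_j$. All these channels have input $(f,s)$.

Apply the product rule from the proof of Lemma \ref{add} to the segment before block $j$, to block $j$ itself, and to the segment after it. Since $D_{\alpha_1}(V(\cdot|f,s)\|q)\le\ell R$, we obtain
\[
\rad_{\alpha_1}(U_j)\le\Gamma,\qquad\mbox{where}\quad\Gamma=n\bar r-\ell(\bar r-R)+2K_1.
\]
Fix any distribution $Q$ on the pairs $(f,s)$. By (\ref{radius}) and concavity, $Z_{\rho_1}(Q,\bar U)\ge e^{-\rho_1\Gamma}$. By (\ref{sibson}), there is an output law $q'$ such that
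\begin{equation}\label{bbar}
D_{\alpha_1}(\bar p\|p')\le\Gamma,\qquad\mbox{where}\quad\bar p=Q\circ\bar U,\quad p'=Q\times q'.
\end{equation}

We next compare $\bar p$ with $p=Q\circ P_n$. Let $L$ be the number of flagged blocks. Then $\bar U(y|f,s)=\bE[L\cdot1\{Y^n=y\}\,|\,f,s]$, and so $\bar p/p=\bE[L\,|\,f,s,Y^n]$. Put
\[
\theta=\frac{1-\alpha_1}{1-\alpha_2}\in(0,1),\qquad\beta=\frac{\alpha_1}{1-\theta}=1+\frac{\alpha_2\theta}{1-\theta}>1.
\]
By Jensen's inequality, $\sum\bar p^{\,\beta}p^{1-\beta}\le\bE L^\beta\le K_2$. The constant $K_2$ depends only on $\beta$, because $L$ is binomial with mean one, so that $\bE e^L\le e^{e-1}$. On the support of $p$, which contains that of $\bar p$, we have the identity
\[
\bar p^{\,\alpha_1}(p')^{1-\alpha_1}=\big[p^{\alpha_2}(p')^{1-\alpha_2}\big]^\theta\,\big[\bar p^{\,\beta}p^{1-\beta}\big]^{1-\theta}.
\]
Summing it, applying H\"older's inequality, and using (\ref{bbar}), we get
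\[
D_{\alpha_2}(p\|p')\le D_{\alpha_1}(\bar p\|p')+K_3\le\Gamma+K_3,\qquad K_3=\frac{(1-\theta)\ln K_2}{1-\alpha_1}.
\]
Since $Q$ was arbitrary, (\ref{sibson}), (\ref{radius}) and (\ref{sandwich}) give
\[
nr(\rho_2)\le r_n(\rho_2)\le n\bar r-\ell(\bar r-R)+2K_1+K_3.
\]
Neither $K_1$ nor $K_3$ depends on $\ell$ or $k$. For large $\ell$, the right--hand side is less than $n\bar r$, and hence $r(\rho_2)<r(\rho_1)$. $\Box$

\begin{thebibliography}{99}

\bibitem{AW17}
A.~Anastasopoulos and J.~Wu, ``Variable-length codes for channels with memory and feedback: error-exponent upper bounds,'' arXiv preprint, 2017.

\bibitem{Augustin78}
U.~Augustin, {\em Noisy Channels}, Habilitation thesis, Universit\"at Erlangen--N\"urnberg, 1978.

\bibitem{BNRT09}
P.~Berlin, B.~Nakibo\u{g}lu, B.~Rimoldi, and E.~Telatar, ``A simple converse of Burnashev's reliability function,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~55, no.~7, 2009.

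\bibitem{Blackwell61}
D.~Blackwell, ``Exponential error bounds for finite state channels,'' {\em Proc.\ Fourth Berkeley Symp.\ Math.\ Statist.\ Probab.}, vol.~1, 1961.

\bibitem{BBT58}
D.~Blackwell, L.~Breiman, and A.~J.~Thomasian, ``Proof of Shannon's transmission theorem for finite-state indecomposable channels,'' {\em Ann.\ Math.\ Statist.}, vol.~29, 1958.

\bibitem{Burnashev76}
M.~V.~Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' {\em Probl.\ Inform.\ Transm.}, vol.~12, no.~4, 1976.

\bibitem{CYT09}
G.~Como, S.~Y\"uksel, and S.~Tatikonda, ``The error exponent of variable-length codes over Markov channels with feedback,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~55, no.~5, 2009.

\bibitem{Csiszar95}
I.~Csisz\'ar, ``Generalized cutoff rates and R\'enyi's information measures,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~41, no.~1, 1995.

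\bibitem{Dobrushin67}
R.~L.~Dobrushin, ``Shannon's theorems for channels with synchronization errors,'' {\em Probl.\ Inform.\ Transm.}, vol.~3, no.~4, 1967.

\bibitem{Egarmin69}
V.~K.~Egarmin, ``Lower and upper bounds on decoding error probability for discrete channels,'' {\em Probl.\ Inform.\ Transm.}, vol.~5, no.~1, 1969.

\bibitem{EH14}
T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~60, no.~7, 2014.

\bibitem{Gallager68}
R.~G.~Gallager, {\em Information Theory and Reliable Communication}, Wiley, New York, 1968.

\bibitem{Haroutunian68}
E.~A.~Haroutunian, ``Estimates of the error exponent for the semicontinuous memoryless channel,'' {\em Probl.\ Inform.\ Transm.}, vol.~4, no.~4, 1968.

\bibitem{HW20}
M.~Hayashi and S.~Watanabe, ``Finite-length analyses for source and channel coding on Markov chains,'' {\em Entropy}, vol.~22, no.~4, 2020.

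\bibitem{HAP22}
M.~Heidari, A.~Anastasopoulos, and S.~S.~Pradhan, ``Upper bounds on the feedback error exponent of channels with states and memory,'' {\em Proc.\ IEEE Int.\ Symp.\ Inform.\ Theory}, 2022.

\bibitem{HSPKS21}
B.~Huleihel, O.~Sabag, H.~H.~Permuter, N.~Kashyap, and S.~Shamai, ``Computable upper bounds on the capacity of finite-state channels,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~67, no.~9, 2021.

\bibitem{Kennedy63}
R.~S.~Kennedy, {\em Finite-State Binary Symmetric Channels}, doctoral thesis, MIT, 1963.

\bibitem{Merhav21}
N.~Merhav, ``Finite-state source-channel coding for individual source sequences with source side information at the decoder,'' arXiv preprint, July 2021.

\bibitem{MD06}
M.~Mitzenmacher and E.~Drinea, ``A simple lower bound for the capacity of the deletion channel,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~52, no.~10, 2006.

\bibitem{MD25}
R.~Morozov and T.~M.~Duman, ``Simple finite-length achievability and converse bounds for deletion and insertion channels,'' arXiv:2504.20961, 2025.

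\bibitem{Nakiboglu19}
B.~Nakibo\u{g}lu, ``The sphere packing bound via Augustin's method,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~65, no.~2, 2019; arXiv:1611.06924.

\bibitem{Nummelin78}
E.~Nummelin, ``A splitting technique for Harris recurrent Markov chains,'' {\em Z.\ Wahrsch.\ Verw.\ Gebiete}, vol.~43, 1978.

\bibitem{PS15}
H.~Palaiyanur and A.~Sahai, ``On Haroutunian's exponent for parallel channels and an application to fixed-delay codes without feedback,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~61, no.~3, 2015.

\bibitem{PWG09}
H.~H.~Permuter, T.~Weissman, and A.~J.~Goldsmith, ``Finite state channels with time-invariant deterministic feedback,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~55, no.~2, 2009.

\bibitem{RD12}
M.~Rahmati and T.~M.~Duman, ``A note on the deletion channel capacity,'' arXiv:1211.2497, 2012.

\bibitem{SGB67}
C.~E.~Shannon, R.~G.~Gallager, and E.~R.~Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I,'' {\em Inform.\ Contr.}, vol.~10, 1967.

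\bibitem{YI79}
H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~25, no.~6, 1979.

\end{thebibliography}
\end{document}
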